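\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\CC}[1]{\vec{C}_{#1}}
\newcommand{\TT}[1]{\vec{T}_{#1}}
\newcommand{\Dout}[1]{\mathcal{D}_{#1}}
\DeclareMathOperator{\exo}{ex_o}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Compressibility of oriented graphs with out-degree at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The asymptotic number of arcs that forces a copy of an acyclic oriented graph $H$ is governed by its compressibility, the least $k$ such that $H$ has a homomorphism to every tournament of order $k$. Grzesik, Jaworska, Kielak, Novik and \'Slusarczyk proved that if $H$ has out-degree at most $2$ and its longest directed path has $p$ vertices, then its compressibility is $O(p^4)$. We give a shorter, self-contained proof, in which their supersaturation argument is replaced by a greedy choice of three vertices. It also improves the bound to $O(p^2)$.
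\end{abstract}

\section{Introduction}

By the Erd\H os--Stone Theorem \cite{ES}, the edge density needed to force a given subgraph depends only on the chromatic number of that subgraph. The same question can be asked about \emph{oriented graphs}, that is, orientations of simple graphs. Write $\exo(n,H)$ for the largest number of arcs in an $n$-vertex oriented graph with no copy of $H$. Only acyclic $H$ are of interest, because a transitive tournament avoids all the others. Valadkhan \cite{Val} identified the parameter that takes the place of the chromatic number.

\begin{definition}
For an acyclic oriented graph $H$, the \emph{compressibility} $\tau(H)$ is the least positive integer $k$ such that $H$ has a homomorphism to each tournament of order $k$.
\end{definition}

\begin{theorem}[Valadkhan \cite{Val}]
If $H$ is an acyclic oriented graph with at least one arc, then
\[\exo(n,H)=\left(1-\frac{1}{\tau(H)-1}\right)\binom n2+o(n^2).\]
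\end{theorem}

Let $p(H)$ be the largest number of vertices on a directed path in $H$. Transitive tournaments show that $\tau(H)\geq p(H)$. The compressibility can be exponential in $p(H)$, for instance when $H$ is itself a transitive tournament \cite{EM}, and even when the underlying graph of $H$ has large girth \cite{Lyu}. Bounding the out-degree of $H$ changes the picture. As recorded in \cite{GJKNS}, a method of Fox, He and Wigderson \cite{FHW} then gives a quasi-polynomial bound. For out-degree at most $2$, Grzesik, Jaworska, Kielak, Novik and \'Slusarczyk \cite[Theorem~11]{GJKNS} proved that $\tau(H)\leq cp(H)^4$ for an absolute constant $c$. To our knowledge, no better bound has appeared since.

We give a simpler proof of their theorem, in the stronger form $\tau(H)\leq 2^{13}p(H)^2$ (Theorem~\ref{thm:main}). The reduction of the problem to finding three suitably joined directed triangles in a tournament is taken from \cite{GJKNS}, and we prove it here in full. The bulk of the proof in \cite{GJKNS} lies in finding these triangles, which is done by two rounds of supersaturation and a case distinction on the number of triangles \cite[Claim~13]{GJKNS}. Our contribution is to replace all of this by a short direct argument (Proposition~\ref{prop:triangle}), which needs only linearly many vertices instead of cubically many.

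That linearly many vertices suffice also follows from the theorem of Berger et al.~\cite{BCC} that a tournament is a hero whenever its strong components are; see Chudnovsky, Scott and Seymour \cite{CSS} for a shorter proof. Inserting that theorem into \cite{GJKNS} would therefore give a quadratic bound as well. We use neither it nor any other outside result. The technique of picking vertices one at a time while keeping their common neighborhoods large is standard, and goes back at least to Erd\H os and Hajnal \cite{EH}.

\section{Notation and basic properties}

We write $u\to v$ when there is an arc from $u$ to $v$, and $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors and in-neighbors of $v$. For disjoint vertex sets $X$ and $Y$, the notation $X\Rightarrow Y$ means that $x\to y$ for all $x\in X$ and $y\in Y$. We say that $H$ \emph{maps to} $T$ if there is a homomorphism from $H$ to $T$. The family of acyclic oriented graphs in which every out-degree is at most $k$ is denoted by $\Dout{k}$.

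A \emph{triangle} is the vertex set of a directed cycle of length $3$, and $\TT{p}$ is the transitive tournament of order $p$. A tournament is \emph{$\TT{p}$-free} if it has no copy of $\TT{p}$. Since a tournament without triangles is transitive, any $p$ vertices of a $\TT{p}$-free tournament include a triangle. Finally, $\CC{3}\odot\CC{3}$ is the tournament formed by three disjoint triangles $A_1,A_2,A_3$ with $A_1\Rightarrow A_2\Rightarrow A_3\Rightarrow A_1$.

A pair of distinct vertices of a tournament is \emph{dominated} if the two vertices have a common in-neighbor, and \emph{undominated} otherwise. The undominated pairs are the edges of the domination graph of Fisher, Lundgren, Merz and Reid \cite{FLMR}. As in \cite{GJKNS}, two tournaments will serve as targets for homomorphisms.

\begin{observation}\label{obs:targets}
Every $H\in\Dout{2}$ maps both to $\TT{p(H)}$ and to $\CC{3}\odot\CC{3}$.
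\end{observation}

\begin{proof}
The order of a longest directed path ending at a vertex strictly increases along every arc of $H$. This gives the first homomorphism.

For the second, note that every pair in $\CC{3}\odot\CC{3}$ is dominated. Indeed, with indices taken modulo~$3$, a pair inside $A_{i+1}$ is dominated by any vertex of $A_i$, and a pair $x\in A_i$, $y\in A_{i+1}$ is dominated by the in-neighbor of $x$ in $A_i$. Now list the vertices of $H$ so that each comes after its out-neighbors. In this order, send each vertex to a common in-neighbor of the images of its at most two out-neighbors.
\end{proof}

The next observation, also from \cite{GJKNS}, describes how two undominated pairs are joined.

\begin{observation}\label{obs:pairs}
Let $\{x,x^*\}$ and $\{y,y^*\}$ be disjoint undominated pairs in a tournament. If $x\to y$, then $y^*\to x$, $x^*\to y^*$ and $y\to x^*$.
\end{observation}

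\begin{proof}
Since $x\to y$ and $\{y,y^*\}$ is undominated, we have $y^*\to x$. The same reasoning applied to the arc $y^*\to x$ gives $x^*\to y^*$, and applied to this last arc it gives $y\to x^*$.
\end{proof}

\section{Oriented graphs with out-degree at most two}

This section is devoted to the following bound.

\begin{theorem}\label{thm:main}
Every $H\in\Dout{2}$ satisfies
\[\tau(H)\leq 2^{13}p(H)^2.\]
\end{theorem}

We prepare for the proof by finding a triangle with many common out-neighbors or many common in-neighbors.

\begin{proposition}\label{prop:triangle}
Every $\TT{p}$-free tournament $T$ on $n\geq 32p$ vertices contains a triangle $A$ and a set $X$ of at least $n/64$ vertices such that $A\Rightarrow X$ or $X\Rightarrow A$.
\end{proposition}

\begin{proof}
Suppose not. Say that a vertex \emph{splits} a set $Y\subseteq V(T)$ if it has at least $\abs{Y}/4$ out-neighbors and at least $\abs{Y}/4$ in-neighbors in $Y$. We first show that
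\begin{equation}\label{eq:split}
\text{if $\abs{Y}\geq n/16$, then fewer than $2p$ vertices of $T$ fail to split $Y$.}
\end{equation}
If $p$ vertices each have fewer than $\abs{Y}/4$ out-neighbors in $Y$, then three of them form a triangle $A$. Deleting the out-neighbors of these three vertices from $Y$ leaves a set $X$ with $\abs{X}>\abs{Y}/4\geq n/64$. Every vertex of $A$ is an out-neighbor of another one, so $X$ is disjoint from $A$. Hence $X\Rightarrow A$, a contradiction. By symmetry, there are also fewer than $p$ vertices with fewer than $\abs{Y}/4$ in-neighbors in $Y$, and \eqref{eq:split} follows.

We now use \eqref{eq:split} to choose three vertices.
\begin{itemize}
\item Choose $a$ that splits $V(T)$. Then $N^+(a)$ and $N^-(a)$ each have size at least $n/4\geq 8p$.
\item Choose $b\in N^+(a)$ that splits both $N^+(a)$ and $N^-(a)$; fewer than $4p$ vertices are excluded. Then $N^+(a)\cap N^+(b)$ and $N^-(a)\cap N^+(b)$ each have size at least $n/16\geq 2p$.
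\item Choose $c\in N^-(a)\cap N^+(b)$ that splits $N^+(a)\cap N^+(b)$.
\end{itemize}
Then $a\to b\to c\to a$ and $\abs{N^+(a)\cap N^+(b)\cap N^+(c)}\geq n/64$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $p=p(H)$ that $H$ maps to every tournament $T$ with at least $2^{13}p^2$ vertices. For $p=1$ the graph $H$ has no arcs, so let $p\geq2$. By Observation~\ref{obs:targets}, we may assume that $T$ contains neither $\TT{p}$ nor $\CC{3}\odot\CC{3}$.

\begin{claim}\label{clm:matching}
Any family of pairwise disjoint undominated pairs in $T$ has fewer than $2^{12}p$ members.
\end{claim}

\begin{proof}
Suppose that there are $2^{12}p=64^2p$ such pairs. Let $R$ consist of one vertex from each pair, and for $x\in R$ let $x^*$ be the other vertex of its pair. Proposition~\ref{prop:triangle}, applied inside $R$, gives a triangle $A$ and a set $X$ with $\abs{X}\geq 64p$. Applied inside $X$, it gives a triangle $B$ and a set $X'$ with $\abs{X'}\geq p$. The set $X'$ contains a triangle $C$.

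All arcs between $A$ and $B\cup C$ have the same direction, and so do all arcs between $B$ and $C$. We can therefore rename the three triangles $A_1,A_2,A_3$ so that $A_i\Rightarrow A_j$ whenever $i<j$. Put $A_2^*=\{x^*: x\in A_2\}$. By Observation~\ref{obs:pairs}, the set $A_2^*$ is a triangle, $A_1\Rightarrow A_2$ gives $A_2^*\Rightarrow A_1$, and $A_2\Rightarrow A_3$ gives $A_3\Rightarrow A_2^*$. Thus
\[A_1\Rightarrow A_3\Rightarrow A_2^*\Rightarrow A_1\]
is a copy of $\CC{3}\odot\CC{3}$ in $T$, a contradiction.
\end{proof}

Let $S$ be the union of a maximal family of pairwise disjoint undominated pairs in $T$. By maximality, every pair of vertices outside $S$ is dominated in $T$. By Claim~\ref{clm:matching}, the tournament $T-S$ has more than $2^{13}p^2-2^{13}p\geq 2^{13}(p-1)^2$ vertices.

Delete all sources of $H$ and call the result $H'$. Every longest directed path of $H$ contains exactly one source, so $p(H')=p-1$, and by induction $H'$ maps to $T-S$. A source of $H$ has at most two out-neighbors, all in $H'$. Their images lie in some pair of vertices outside $S$, so we can send the source to a common in-neighbor of that pair in $T$. Doing this for every source yields a homomorphism from $H$ to $T$.
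\end{proof}

\section{Concluding remarks}

Reversing all arcs preserves $\tau(H)$ and $p(H)$, so Theorem~\ref{thm:main} also holds for acyclic oriented graphs with in-degree at most $2$. We have not tried to optimize the constant. The exponent cannot be lowered just by sharpening Claim~\ref{clm:matching}, as the linear bound there has the right order.

\begin{example}
Let $k\geq1$, and consider the tournament on $\mathbb Z_{2k+1}$ with arcs $i\to i+j$ for $1\leq j\leq k$. Each out-neighborhood induces a copy of $\TT{k}$, so this tournament contains neither $\TT{k+2}$ nor $\CC{3}\odot\CC{3}$. On the other hand, the $k$ pairs $\{i,i+k\}$ with $0\leq i<k$ are pairwise disjoint and undominated.
\end{example}

From below, the square of the directed path on $p$ vertices belongs to $\Dout{2}$ and has compressibility $\lfloor(3p-1)/2\rfloor$, see \cite[Theorem~16]{GJKNS}. This leaves a gap between linear and quadratic growth.

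\begin{problem}
Determine the order of growth of $\max\{\tau(H): H\in\Dout{2},\ p(H)=p\}$.
\end{problem}

Our proof relies on Observation~\ref{obs:pairs}, which is specific to pairs, and so it says nothing about $\Dout{k}$ for $k\geq3$. For these families, a polynomial bound would follow from the Erd\H os--Hajnal Conjecture \cite[Theorem~9]{GJKNS}.

\end{document}
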